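\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\mult}{mult}

\title{A Torelli theorem for Massey products in every birational class}
\author{Claude}
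\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Placini, Stelzig and Zoller discovered that compact K\"ahler manifolds can carry nontrivial $ABC$-Massey products. We show that, after blowing up, these products determine the manifold. More precisely, every projective manifold of dimension at least three has a blow-up which is characterized among all compact K\"ahler manifolds, up to complex conjugation, by its real cohomology algebra, Hodge decomposition, fundamental class and triple $ABC$-Massey products of $(1,1)$-classes. No lattice, polarization or assumption on the fundamental group is involved. If the fundamental class is forgotten, every compact K\"ahler manifold of the same pluripotential homotopy type still admits a finite map onto this blow-up or its conjugate.
\end{abstract}
\maketitle

\section{Introduction}

The real homotopy type of a compact K\"ahler manifold can be read off from its cohomology ring \cite{DGMS}. Being a topological invariant, it does not see moduli. For a finer invariant, one remembers that the algebra of complex forms has a bigrading, two differentials and a conjugation. One then inverts only those maps which respect these structures and induce isomorphisms in Bott-Chern and Aeppli cohomology \cite{Ste}. We call the resulting equivalence class the \emph{pluripotential homotopy type}. It determines the real cohomology algebra with its Hodge decomposition, as well as the $ABC$-Massey products of \cite{AT}. A manifold is called strongly formal if its forms are equivalent to an algebra with trivial differentials \cite{MS}.

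Placini, Stelzig and Zoller \cite{PSZ} proved that compact K\"ahler manifolds need not be strongly formal. On a blow-up of $\CP^3$ they found a Massey product of divisor classes which computes the absolute value of a cross ratio. They used it to tell apart uncountably many members of a family on which the Hodge structure is constant. One would like to know how far this goes. Can the pluripotential homotopy type be a \emph{complete} invariant, even for simply connected manifolds whose periods carry no information?

For a given manifold the answer is often negative. Complex tori, complete intersections of dimension at least two and hyperk\"ahler manifolds have moduli, but they are strongly formal \cite{MS,Ste,Con}. The aim of this paper is to prove that from dimension three on, the answer always becomes positive on a blow-up. Triple products already suffice.

\begin{thmintro}\label{thm:A}
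Let $X$ be a projective manifold of dimension at least three. There is a finite sequence of blow-ups along smooth centers $\tX\to X$ with the following property. Let $Y$ be any compact K\"ahler manifold and let
\[
\varphi:H^*(\tX,\R)\longrightarrow H^*(Y,\R)
\]
be an isomorphism of graded algebras which preserves the Hodge decomposition, the fundamental class and the triple $ABC$-Massey products of $(1,1)$-classes. Then $Y$ is biholomorphic to $\tX$ or to its complex conjugate.
\end{thmintro}

The manifold $Y$ is not assumed to be a blow-up, to be projective, or to be homeomorphic to $\tX$. The map $\varphi$ is not assumed to respect a rational structure or a K\"ahler class. Since the theorem applies to every smooth projective model of a function field, the manifolds $\tX$ are cofinal among these models. The statement becomes false in dimension two, and also if the Massey products are omitted, see Remark \ref{rem:sharp}.

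The fundamental class is not part of the pluripotential homotopy type. Without it we obtain:

\begin{thmintro}\label{thm:B}
Every compact K\"ahler manifold with the pluripotential homotopy type of $\tX$ admits a finite holomorphic or antiholomorphic map onto $\tX$ which is an isomorphism in real cohomology. Two of the manifolds $\tX$, constructed from possibly different $X$, which have the same pluripotential homotopy type are biholomorphic up to complex conjugation.
\end{thmintro}

We construct $\tX$ by resolving all pencils spanned by two members of a suitable arrangement of hyperplane sections. The classes of these pencils have square zero and satisfy the quadratic relations of the del Pezzo surface of degree six. The central step, Proposition \ref{prop:nef}, is that these relations force the classes to be nef, up to a common sign, on \emph{every} K\"ahler manifold $Y$ with the same real cohomology algebra and Hodge decomposition. From the nef classes we produce divisors on $Y$, and from the divisors meromorphic functions. Massey products then determine the special values of these functions, and these in turn determine the equations which the functions satisfy.

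\subsection*{Related work}
The hope that invariants of homotopy types may succeed where periods fail goes back at least to \cite{CCM}. For pointed curves, Hain and Pulte proved a Torelli theorem using the integral mixed Hodge structure on the fundamental group \cite{Hain,Pulte}. Hodge theoretic anabelian statements for hyperbolic curves appear in \cite{Wang}. Since \cite{PSZ}, further strongly formal K\"ahler manifolds have been found in \cite{PSZ2,Con}. The $ABC$-Massey products have been related to holomorphic linking numbers in \cite{MMS} and to mixed Hodge formality in \cite{Mag}. We know of no earlier Torelli theorem of this kind which applies to simply connected manifolds in every birational class. In its form, Theorem \ref{thm:A} resembles the existence of anabelian neighborhoods \cite{SS}, with blow-ups in place of open subsets.

Several ideas are borrowed. Encoding geometry in the cohomology ring of a blow-up is Voisin's method \cite{Voi}. Lemma \ref{lem:cross} adapts the cross ratio computation of \cite{PSZ} to singular divisors. For projective manifolds, statements like Lemma \ref{lem:ann} are due to Hu and Xiao \cite{HX,Hu}, and the analytic part of our proof is in the spirit of \cite{FX}. We use the differentiability of the volume, which is a theorem of Witt Nystr\"om and Boucksom \cite{WN} for projective manifolds and is proved for K\"ahler manifolds in Tosatti's preprint \cite{Tos}. This preprint is not needed if $Y$ is projective, which is automatic when $H^{2,0}(X)=0$.

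\section{Preliminaries and notation}

\subsection{Conventions} Manifolds are connected. Throughout, $Y$ is a compact K\"ahler manifold of dimension $n\geq3$ and $\omega$ is a K\"ahler class on it. We write $H^*(Y)$ for real cohomology and $H^{1,1}(Y)$ for the real $(1,1)$-classes. By the $\partial\bar\partial$-Lemma we need not distinguish Bott-Chern, de Rham and Aeppli cohomology of $Y$. Classes of top degree are identified with their integrals. Divisors have real coefficients, and a divisor and its class are denoted by the same letter. The conjugate manifold is $\overline Y$.

\subsection{Massey products} Let $\alpha,\beta,\gamma$ be closed real $(1,1)$-forms with $\alpha\beta=\ddb x$ and $\beta\gamma=\ddb y$. The Aeppli class of $\alpha y-x\gamma$ defines a coset
\[
\langle\alpha,\beta,\gamma\rangle\in H^4(Y)/(\alpha H^2(Y)+\gamma H^2(Y)),
\]
which depends only on the three classes. This is their $ABC$-Massey product, with the conventions of \cite{PSZ}.

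\begin{definition}
Let $M$ be a compact K\"ahler manifold. A \emph{Massey isomorphism} is an isomorphism of graded algebras $\varphi:H^*(M)\to H^*(Y)$ which respects the Hodge decompositions and satisfies $\varphi\langle\alpha,\beta,\gamma\rangle=\langle\varphi\alpha,\varphi\beta,\varphi\gamma\rangle$ whenever the product is defined. Its \emph{degree} is the number $c\in\R^*$ with $\int_Y\varphi(x)=c\int_Mx$.
\end{definition}

If $M$ and $Y$ have the same pluripotential homotopy type, there is a Massey isomorphism between them, by \cite[Proposition 4.4]{MS}.

\subsection{The Hodge index theorem}\label{sec:index} Call a real quadratic form $q$ \emph{hyperbolic} if it has exactly one positive eigenvalue. It may be degenerate. If $\omega_1,\dots,\omega_{m-2}$ are K\"ahler classes on a compact manifold of dimension $m$, then $(x,y)\mapsto xy\,\omega_1\cdots\omega_{m-2}$ is hyperbolic and nondegenerate on $H^{1,1}$ \cite{DN}. For nef classes $\omega_i$ it therefore has at most one positive eigenvalue. We write $Q(x,y)=xy\,\omega^{n-2}$.

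Let $q$ be hyperbolic. If $q(h,h)>0$, then $q\leq0$ on $h^\perp$, with equality only on $\ker q$. If $q(a,a)=0$ and $a\notin\ker q$, then $q\leq0$ on $a^\perp$, with equality only on $\R a+\ker q$. Three vectors, one of which has positive square, have nonnegative Gram determinant.

\subsection{Pseudoeffective classes} We use the following results.

\smallskip\noindent(P1) \emph{Zariski decomposition} \cite[\S\S2--3]{Bou}. A pseudoeffective class $a$ has minimal multiplicities $\nu(a,y)\geq0$ at points $y$ and $\nu(a,D)\geq 0$ along prime divisors $D$. They are homogeneous and lower semicontinuous in $a$, and they all vanish if and only if $a$ is nef. If $\nu<\nu(a,y)$ and $\epsilon$ is small, every current $T\geq-\epsilon\omega$ in $a$ has Lelong number at least $\nu$ at $y$. One has
\[a=P+\textstyle\sum_D\nu(a,D)D,\]
where the sum is finite and the \emph{positive part} $P$ is \emph{modified nef}. This means that $P$ is a limit of pushforwards of K\"ahler classes from modifications of $Y$. Equivalently, for each $\epsilon>0$ it contains a current $T\geq-\epsilon\omega$ with analytic singularities in codimension at least two.

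\smallskip\noindent(P2) \emph{Volume}. The volume is continuous on $H^{1,1}(Y)$ and positive exactly on the big cone. It does not change if one subtracts from a big class $\alpha$ a divisor between $0$ and $\sum\nu(\alpha,D)D$. For big $\alpha$ there are modifications $\mu_j$ of $Y$ and K\"ahler classes $\beta_j$, with $\mu_j^*\alpha-\beta_j$ pseudoeffective, such that $\beta_j^n\to\vol(\alpha)$ and
\[
\tfrac{d}{dt}\big|_{t=0}\vol(\alpha+tx)=n\lim_j\beta_j^{n-1}\mu_j^*x\qquad\text{for all }x\in H^{1,1}(Y).
\]
See \cite[Theorem C and Appendix A]{WN} for projective $Y$, and \cite{Tos} in general.

\smallskip\noindent(P3) \emph{Null locus} \cite[Theorem 3.17]{Bou}, \cite{CT}. A nef class $h$ with $h^n>0$ contains a K\"ahler current with analytic singularities along an analytic set whose components $V$ satisfy $h^{\dim V}V=0$.

\section{Nef classes, divisors and cross ratios}

The three lemmas of this section hold on any $Y$.

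\begin{lem}\label{lem:square}
Let $0\neq a\in H^{1,1}(Y)$ with $a^2=0$. Then $a\omega^{n-1}\neq0$. If $a\omega^{n-1}>0$, then $a$ is pseudoeffective with nonzero positive part. If $a$ is modified nef, then it is nef.
\end{lem}

\begin{proof}
The first claim follows from the Hodge index theorem. Assume $a\omega^{n-1}>0$, and let $\beta$ be a K\"ahler class on a modification. Omitting pullbacks, put $u_i=a\beta^i\omega^{n-1-i}$ and $s_i=\beta^i\omega^{n-i}>0$. For $0\leq i\leq n-2$, the Gram determinant of $a,\beta,\omega$ with respect to $\beta^i\omega^{n-2-i}$ is
\[
2u_iu_{i+1}s_{i+1}-u_{i+1}^2s_i-u_i^2s_{i+2}\geq0.
\]
Inductively $u_{i+1}\geq u_is_{i+2}/(2s_{i+1})>0$, hence $u_{n-1}\geq2^{1-n}u_0s_n/s_1$. We apply this to the classes $\beta_j$ of (P2), for which $s_1\leq\alpha\omega^{n-1}$. For every big $\alpha$ we obtain
\[
\tfrac{d}{dt}\big|_{t=0}\vol(\alpha+ta)\geq n\,2^{1-n}\,\frac{a\omega^{n-1}}{\alpha\omega^{n-1}}\,\vol(\alpha)>0.
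\]
So $\vol(\omega+ta)$ is positive and strictly increasing for all $t\geq0$, and $a$ is pseudoeffective.

Suppose that the positive part vanishes, so that $a=\sum\nu(a,D)D$. By semicontinuity, each $D$ in this sum has $\nu(\omega+ta,D)>0$ for large $t$. Then $\vol(\omega+(t-\epsilon)a)=\vol(\omega+ta)$ for small $\epsilon>0$, a contradiction.

Finally, suppose that $a$ is modified nef but not nef. There are $y\in Y$ and $\nu>0$ such that, for small $\epsilon$, the currents $T$ in (P1) have Lelong number at least $\nu$ at $y$. Their singularities have codimension at least two. So $(T+\epsilon\omega)^2$ is a well-defined closed positive current, with Lelong number at least $\nu^2$ at $y$ \cite[III.4.11 and III.7.9]{Dem}. Its mass is therefore bounded away from zero. But this mass equals $(a+\epsilon\omega)^2\omega^{n-2}$, which tends to zero.
\end{proof}

\begin{lem}\label{lem:ann}
Let $h$ be nef with $h^n>0$. Then the prime divisors $D$ with $hD=0$ form a basis of $\Ann(h):=\{x\in H^{1,1}(Y): hx=0\}$.
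\end{lem}

\begin{proof}
Let $x\in\Ann(h)$, let $T\in h$ be a current as in (P3), and let $U$ be the complement of its singular set. We first show that $x|_U=0$. Let $\eta$ be a closed $(2n-2)$-form with compact support in $U$, and fix a K\"ahler form in the class $\omega$. For $\epsilon>0$ there is a K\"ahler form $\omega_\epsilon\in h+\epsilon\omega$ which equals $T+\epsilon\omega$ near the support of $\eta$. To obtain it, take the regularized maximum of the potential of $T+\epsilon\omega$ and a sufficiently negative smooth K\"ahler potential.

Let $\xi_\epsilon$ be the $\omega_\epsilon$-harmonic representative of $x$. By the Hodge-Riemann relations, $\|\xi_\epsilon\|^2_{L^2(\omega_\epsilon)}$ is a universal linear combination of $(x\omega_\epsilon^{n-1})^2/\omega_\epsilon^n$ and $x^2\omega_\epsilon^{n-2}$. Both tend to zero with $\epsilon$, because $hx=0$ and $n\geq3$. Since $\|\eta\|_{L^2(\omega_\epsilon)}$ stays bounded, $\int x\eta=0$. Poincar\'e duality on $U$ gives $x|_U=0$. Hence $x$ is a combination of divisorial components of $Y\setminus U$, and these satisfy $h^{n-1}D=0$.

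Now let $Z\neq0$ be any divisor whose components satisfy $h^{n-1}D=0$. Let $k\leq n-2$ be maximal such that $h^k\omega^{n-1-k}D>0$ for some component $D$, and put $q(x,y)=xy\,h^k\omega^{n-2-k}$. We claim that $q(Z,Z)<0$. We have $q(h,h)>0$, and all components of $Z$ lie in $h^\perp$. Write $Z=Z_+-Z_-$ with $Z_\pm$ effective and without common component. Then $q(Z_+,Z_-)\geq0$ and $q(Z_\pm,Z_\pm)\leq0$. If $q(Z,Z)$ were zero, both $Z_\pm$ would lie in $\ker q$. Then $q(Z_\pm,\omega)=0$, contrary to the choice of $k$.

In particular the class of $Z$ is nonzero, which proves linear independence. If $hZ=0$, the claim forces $k=0$, so each component has $h\omega^{n-2}D=0$. On a resolution of $D$ the class $\omega$ is nef and big, so it dominates a K\"ahler class. The nef class $h$ then has mass zero on the resolution and vanishes there. Thus $hD=0$.
\end{proof}

Write $\chi(t_1,\dots,t_4)=\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)}$ for the cross ratio.

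\begin{lem}\label{lem:cross}
Let $f$, $g_1=g_2$ and $g_3=g_4$ be nonconstant holomorphic maps $Y\to\CP^1$, let $t_1,\dots,t_4\in\CP^1$ be distinct, and let $\mu>0$. Put $A_l=\mu f^*(t_l)$. Let $B_l$ be a positive multiple of a fiber of $g_l$, with $B_1=B_2$ and $B_3=B_4$ in cohomology. Let $e_l$ be effective divisors such that $A_l-e_l$ and $B_l-e_l$ are effective and disjoint. Then $\mathfrak m=\langle e_1+e_2,e_1-e_2,e_3-e_4\rangle$ is defined, the class $e_3+e_4$ annihilates its indeterminacy, and
\[
\mathfrak m\cdot(e_3+e_4)=-\frac{\mu}{\pi}\log|\chi(t_1,t_2,t_3,t_4)|\;A_1B_1B_3.
\]
\end{lem}

\begin{proof}
Choose disjoint discs $U_l\ni t_l$ and put $\Omega_l=f^{-1}(U_l)$. A divisor can be represented by a Chern form supported arbitrarily close to it, by choosing metrics for which the defining sections have norm one outside a small neighborhood. In particular a compact divisor $D\subset\Omega_l$ has a class $[D]_c$ in the Bott-Chern cohomology of $\Omega_l$ with compact supports. This cohomology is a module over $H_{BC}(\Omega_l)$.

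By disjointness, $[A_l-e_l]_c\cdot[B_l-e_l]=0$. The classes of $A_l$ and $B_l$ are also represented by multiples of other fibers, which miss $e_l$. Hence $[e_l]_c[A_l]=[e_l]_c[B_l]=0$. Expanding gives $[e_l]_c[e_l]=-[A_l]_c[B_l]$.

Let $\psi_l$ be a Chern form of the above kind for $t_l$, supported in $U_l$, and let $\epsilon_l$ be one for $e_l$, supported in $\Omega_l$. Let $\beta_1=\beta_2$ and $\beta_3=\beta_4$ represent the $B_l$. We have shown that
\[
\epsilon_l^2+\mu f^*\psi_l\,\beta_l=\ddb\rho_l
\]
with $\rho_l$ compactly supported in $\Omega_l$. Thus $e_1^2=e_2^2$ and $e_3^2=e_4^2$, while $\epsilon_l\epsilon_m=0$ for $l\neq m$. This proves the first two claims.

Take a coordinate $z$ in which all $t_l$ are finite. By the Poincar\'e-Lelong formula there is a smooth function $\xi$ with $\ddb\xi=\psi_1-\psi_2$ which equals $\frac1\pi\log|(z-t_1)/(z-t_2)|$ outside $U_1\cup U_2$. It is harmonic on $U_3\cup U_4$, so
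\[
\int\xi(\psi_3-\psi_4)=\xi(t_3)-\xi(t_4)=\tfrac1\pi\log|\chi(t_1,t_2,t_3,t_4)|.
\]
We compute $\mathfrak m$ with the primitives $x=\rho_1-\rho_2-\mu f^*\xi\,\beta_1$ and $y=0$. Then $\mathfrak m\cdot(e_3+e_4)$ is represented by
\[
-x(\epsilon_3^2-\epsilon_4^2)=-\mu^2f^*\big(\xi(\psi_3-\psi_4)\big)\beta_1\beta_3+\mu f^*\xi\,\beta_1\,\ddb(\rho_3-\rho_4).
\]
The last term lies in $\operatorname{im}\partial+\operatorname{im}\bar\partial$, since $f^*\xi\,\beta_1$ is $\partial\bar\partial$-closed on $\Omega_3\cup\Omega_4$. The first term has the asserted class.
\end{proof}

\section{The blow-up}

Let $X$ be projective of dimension $n\geq3$. Embed it in $\CP^N$ with $N\geq3n$, choose general homogeneous coordinates $z_0,\dots,z_N$, and put $x_i=z_i/z_0$. Then $X$ is transversal to all coordinate subspaces, any $n+1$ of the $z_j$ define a finite map $X\to\CP^n$, and any $n+1$ of the $x_i$ generate $\C(X)$. Let $\delta$ be the degree of the closure of $X\cap\C^N$ in $(\CP^1)^N$, for the Segre embedding. Let $\cL=\Oh(N,N)$ on $X\times\overline X$.

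\begin{lem}\label{lem:points}
There is an $m$ such that almost every set $S\subset X$ of $m$ points has the following property. For $d\geq1$, no nonzero section of $\cL^d$ vanishes to order at least $d/\delta$ at all points $(p,\bar p)$ with $p\in S$.
\end{lem}

\begin{proof}
Fix an integer $k>\delta$ and put $m=k^{2n}c_1(\cL)^{2n}$. Then $2n$ general sections of $\cL^k$ vanish simultaneously at exactly $m$ points. The curves cut out by $2n-1$ general combinations of these sections pass through the $m$ points and cover $X\times\overline X$. Suppose that a divisor in $|\cL^d|$ has multiplicity at least $d/\delta$ at all of these points. Intersecting with a general such curve gives $dm/k\geq md/\delta$, which is false.

So for each $d$, the $m$-tuples of distinct points which admit such a divisor form a proper Zariski closed set. The tuples of points $(p,\bar p)$ form a totally real submanifold of maximal dimension, and it meets each of these sets in a set of measure zero.
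\end{proof}

Choose a general such set $S\subset X\cap\C^N$, whose elements we call \emph{marked points}, and general numbers $\alpha_1,\dots,\alpha_N$. With $\zeta=e^{2\pi i/3}$, put
\[
\Sigma_i=x_i(S)\cup\{\alpha_i,\ \alpha_i+1,\ \alpha_i+\zeta,\ \alpha_i+\zeta^2\}.
\]
Let $\cA$ be the arrangement consisting of $H_\infty=\{z_0=0\}$ and the hyperplanes $H_{i,t}=\{z_i=tz_0\}$ with $t\in\Sigma_i$. From now on, a hyperplane means a member of $\cA$. A \emph{flat} is a nonempty intersection of hyperplanes, and $F^\circ$ is the complement in the flat $F$ of all smaller flats. Each marked point is a flat, and no hyperplane contains two marked points.

Away from $S$, the manifold $X$ is transversal to every $F^\circ$. Indeed, the flats in $H_\infty$ are coordinate subspaces. Any other flat is given by equations $x_i=t_i$ for $i\in I$. If no marked point supplies more than $n$ of the values $t_i$, then $(t_i)$ is a general point of $\C^I$, hence a regular value of $(x_i)_{i\in I}$ on $X\cap\C^N$. If a marked point $p$ supplies $n+1$ of them, then $X\cap F\subseteq\{p\}$. We also note that any $n$ of the $x_i$ are local coordinates on $X$ at a marked point.

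Let $W\to\CP^N$ be the wonderful model of De Concini and Procesi \cite{DCP}, obtained by blowing up all flats in order of increasing dimension. Its boundary has normal crossings and one component $W_F$ for each flat. Two components meet if and only if the flats are comparable under inclusion. We define
\[
\tX\subset W
\]
to be the strict transform of $X$, and we put $E_F=W_F\cap\tX$. By the preceding paragraph, once the marked points are blown up, the strict transform of $X$ is transversal to all strata. So $\tX\to X$ is a sequence of blow-ups along smooth centers, and the $E_F$ are smooth divisors. The rest of the paper is devoted to proving

\begin{thm}\label{thm:main}
Let $\varphi:H^*(\tX)\to H^*(Y)$ be a Massey isomorphism of degree $c$. Then $c$ is a positive integer, and there is a finite holomorphic or antiholomorphic map $\tau:Y\to\tX$ of degree $c$ which induces an isomorphism in cohomology. For every flat $F$, the divisor $\tau^*E_F$ has class $\varphi(E_F)$.
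\end{thm}

We first record the geometry of $\tX$. Only flats with $E_F\neq\emptyset$, that is, with $X\cap F^\circ\neq\emptyset$, will be considered. They are the marked points and certain flats of codimension at most $n$. Call $F$ \emph{finite} if $X\cap F^\circ$ is finite, so that $F$ is a marked point or has codimension $n$.

If $F$ is not finite, then $X\cap F$ is smooth and connected, and $E_F$ is irreducible. If $F$ is finite, then $E_F$ has one component $E$ over each point $v\in X\cap F^\circ$, and $E$ is the total transform of the exceptional divisor of $\mathrm{Bl}_vX$. Such components are pairwise disjoint. Each satisfies $(-1)^{n-1}E^n=1$. For a hyperplane $H\supset F$, the intersection $E\cap E_H$ maps birationally onto a hyperplane in the projectivization of $T_vX$, so
\begin{equation}\label{eq:local}
E^2E_H\neq0\quad\text{in }H^6(\tX).
\end{equation}

For distinct hyperplanes $H,K$, let $f_{HK}$ be the quotient of their equations. Its divisor on $\tX$ is $Z_{HK}-Z_{KH}$, where
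\[
Z_{HK}=\sum_{F\subset H,\ F\not\subset K}E_F.
\]
These two divisors are disjoint, so $f_{HK}:\tX\to\CP^1$ is a morphism. We call the class $a_{HK}=a_{KH}$ of its fibers a \emph{pencil class}. On a component of $E_F$, the map $f_{HK}$ is nonconstant if both hyperplanes contain $F$, and it equals $0$ or $\infty$ if exactly one does. If neither does, it is pulled back from $X\cap F^\circ$.

The $f_{HK}$ together embed $W$, and hence $\tX$, in a product of copies of $\CP^1$. Indeed, on the closure of the complement of $\cA$ in this product, the equations of the hyperplanes are locally totally ordered by divisibility. The ideal of each flat is therefore invertible there, which yields an inverse map to $W$. In particular $h=\sum a_{HK}$ is ample.

For three distinct hyperplanes, the relation $f_{HK}f_{KL}f_{LH}=1$ defines a map from $\tX$ to the del Pezzo surface of degree six in $(\CP^1)^3$. It follows that
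\begin{equation}\label{eq:triangle}
a_{HK}^2=0,\qquad a_{HK}a_{KL}=a_{KL}a_{LH}=a_{LH}a_{HK}.
\end{equation}
We call such a triple of pencil classes a \emph{triangle}.

For a flat $F$, let $V_F\subset H^{1,1}(\tX)$ be the span of the components of $E_F$. Let $h_F$ be the sum of the $a_{HK}$ over the pairs for which exactly one member contains $F$. If $F$ is finite, we also add the pairs for which neither member contains $F$. The corresponding $f_{HK}$ generate all others multiplicatively, so they embed the complement of the boundary. Hence $h_F^n>0$.

Write $G\prec F$ if $G$ is finite and one of the following holds:
\begin{itemize}
\item $F$ is not finite and no hyperplane contains both $F$ and $G$;
\item $F$ is a marked point and $F\subsetneq G$.
\end{itemize}
This is a strict partial order. We write $G\preceq F$ if $G\prec F$ or $G=F$.

\begin{lem}\label{lem:contracted}
The prime divisors $E\subset\tX$ with $h_FE=0$ are the components of the $E_G$ with $G\preceq F$. In particular, $\Ann(h_F)=\bigoplus_{G\preceq F}V_G$.
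\end{lem}

\begin{proof}
The condition $h_FE=0$ means that all maps occurring in $h_F$ are constant on $E$. This holds for the listed components. Conversely, such an $E$ must be a component of some $E_G$. Let $I$ and $J$ be the sets of hyperplanes containing $F$ and $G$, respectively. No pair occurring in $h_F$ is contained in $J$. So $J\subseteq I$ or $I\cap J=\emptyset$, and if $F$ is finite, then $J\subseteq I$ or $|J|=1$.

Assume $G\neq F$. Then there is an $H\in I\setminus J$. A flat lies in $\{z_0=z_i=0\}$ for fewer than $n$ indices $i$, and for any other index it lies in at most one $H_{i,t}$. As $N\geq3n$, there are $n$ indices $i$ for which two of the $H_{i,t}$ lie outside $I\cup J$. For these, the quotients of $z_0$ and $z_i$ by the equation of $H$ are constant on $E$. So the image of $E$ in $X$ is contracted by a finite map, and $G$ is finite. In particular $|J|>1$. If $J\subseteq I$, then $F\subsetneq G$ and $F$ is a marked point. Otherwise $I\cap J=\emptyset$ and $F$ is not finite. The last claim follows from Lemma \ref{lem:ann}.
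\end{proof}

\section{Manifolds with the same cohomology}

In this section $\varphi:H^*(\tX)\to H^*(Y)$ is an isomorphism of graded algebras which respects the Hodge decompositions. Massey products are not used yet.

\begin{prop}\label{prop:nef}
There is a sign $\varepsilon$ such that $\varepsilon\varphi(a_{HK})$ is nef for all $H\neq K$.
\end{prop}

\begin{proof}
We identify the two algebras by $\varphi$. Intersection numbers then agree up to a nonzero factor. Notions of positivity refer to $Y$ unless we say otherwise, and we allow the K\"ahler class $\omega$ to vary. Fix $H,K$ and let $a=\pm a_{HK}$, with the sign chosen so that $a\omega^{n-1}>0$. By Lemma \ref{lem:square},
\[
a=P+\sum\nu_DD
\]
with $P\neq0$ modified nef and $\nu_D>0$. We call $P$ and the $\nu_DD$ the \emph{pieces} of $a$. For each piece $B$, the form
\[
q_B(x,y)=xy\,B\,\omega^{n-3}
\]
is hyperbolic. To see this, note that $q_B(\omega,\omega)>0$, and apply Section \ref{sec:index} on a resolution of $D$, or on the modifications which approximate $P$.

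\smallskip\emph{Step 1.} By \eqref{eq:triangle}, the Gram matrix of a triangle for $q_B$ has zeros on the diagonal and one and the same number $r$ in all other places. Its eigenvalues are $2r,-r,-r$, so $r\geq0$. For a triangle containing $a_{HK}$, the sum of these numbers over all pieces is $a\,a_{HK}a_{HL}\,\omega^{n-3}=0$. Hence, for all pieces $B$, all $L\neq H$ and all $\omega$,
\begin{equation}\label{eq:orth}
a_{HK}\,a_{HL}\,B\,\omega^{n-3}=0.
\end{equation}

\smallskip\emph{Step 2.} For a pencil class $b$, put
\[
R_b=\{x\in H^{1,1}: x\,b\,y^{n-2}=0\text{ for all }y\in H^{1,1}\},\qquad R=\sum_bR_b.
\]
As $b\in R_b$, the space $R$ contains $a$ and $h$. We claim that each piece lies in some $R_b$.

Let $B$ be a piece which does not. For $\omega$ in a dense open subset of the K\"ahler cone, no pencil class lies in $\ker q_B$. Two orthogonal isotropic vectors are proportional modulo $\ker q_B$. By \eqref{eq:orth}, all $a_{HL}$ are therefore proportional modulo $\ker q_B$. Then $q_B(a_{HL},a_{HM})=0$, and \eqref{eq:triangle} gives $q_B(a_{HL},a_{LM})=0$. So all pencil classes are nonzero multiples of each other modulo $\ker q_B$.

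For $x\in R_b$ we have $q_B(x,b)=0$ by polarization, and hence $q_B(x,h)=0$. This identity is polynomial in $\omega$, so we may substitute $\omega=h$. Thus $B$ lies in the orthogonal complement $R^\perp$ of $R$ for the form $xy\,h^{n-2}$. Since $h$ is ample on $\tX$ and $h\in R$, the Hodge index theorem on $\tX$ gives $R\cap R^\perp=0$.

The sum of all pieces which lie in no $R_b$ belongs to $R^\perp$. It equals $a$ minus the other pieces, so it also belongs to $R$, and it vanishes. But each piece has positive product with $\omega^{n-1}$. This proves the claim.

\smallskip\emph{Step 3.} In particular $Q(P,b)=0$ for some pencil class $b$. Since $P$ is modified nef, $Q(P,P)\geq0$. So $P$ is a nonzero multiple of $b$. Substituting $\omega=h$ in \eqref{eq:orth} gives $a_{HK}\,a_{HL}\,b\,h^{n-3}=0$ for all $L$.

Suppose that $b$ is not proportional to $a_{HK}$. Then the two corresponding functions on $X$ are algebraically independent. The $f_{HL}$ generate $\C(X)$ and $n\geq3$, so some $f_{HL}$ is independent of both. For this $L$ we have $a_{HK}\,a_{HL}\,b\,h^{n-3}>0$ on $\tX$, a contradiction. Hence $a$ is a positive multiple of $P$, and it is nef by Lemma \ref{lem:square}.

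It remains to compare signs. The Gram matrix of a triangle for $Q$ again has $r\geq0$. If $r>0$, the three signs agree, because products of nef classes are nonnegative. If $r=0$, the three classes are proportional, with positive factors since they are nef on $\tX$, and again the signs agree. Any two pencil classes are linked by a chain of triangles.
\end{proof}

From now on we identify the even cohomology rings by means of $\varepsilon^k\varphi$ on $H^{2k}$. All pencil classes are then nef on both manifolds.

\begin{prop}\label{prop:boundary}
There are effective divisors $E_F'$ on $Y$, of class $E_F$, such that $E_F'$ and $E_G'$ are disjoint whenever $F$ and $G$ are incomparable under inclusion. Each divisor
\[Z_{HK}'=\sum_{F\subset H,\ F\not\subset K}E_F'\]
is connected, and its components are linearly independent in cohomology.
\end{prop}

\begin{proof}
The class $h_F$ is nef and big on $Y$. By Lemma \ref{lem:ann}, the set $\cN_F$ of prime divisors $D\subset Y$ with $h_FD=0$ is a basis of $\bigoplus_{G\preceq F}V_G$. Let $E_F'$ be the unique combination of members of $\cN_F$ which has class $E_F$.

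If $G\prec F$, then $\cN_G\subset\cN_F$. Put $\cD_F=\cN_F\setminus\bigcup_{G\prec F}\cN_G$. This set has $\dim V_F$ elements, each with nonzero $V_F$-component, and $\cN_F=\bigcup_{G\preceq F}\cD_G$. The sets $\cD_F$ are pairwise disjoint. Indeed, let $F\not\preceq F_1$ and $D\in\cN_F\cap\cN_{F_1}$. Then $D\in\Ann(h_F+h_{F_1})$. By Lemmas \ref{lem:ann} and \ref{lem:contracted}, this space is contained in $\bigoplus_{G\prec F}V_G$, so $D\notin\cD_F$. If $F$ is not finite, then $\cD_F$ has a single element $D_F$. It occurs in $E_F'$ with nonzero coefficient, and in no other $E_G'$.

\smallskip\emph{Step 1: $Z'_{HK}$ is effective, connected and disjoint from $Z'_{KH}$.} Put $a=a_{HK}$, and call a prime divisor $D\subset Y$ vertical if $Q(a,D)=0$. If $F\subset H$ and $F\not\subset K$, then $h_F-a$ is nef, so all members of $\cN_F$ are vertical.

The members of these sets $\cN_F$ are jointly linearly independent. For they span the sum of the $V_G$ over all $G$ with $G\preceq F$ for one of these $F$. This sum is direct, since each $E_G$ involved, except $E_H$, is exceptional over $X$. Their number is $\sum\dim V_G$.

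Write $Z'_{HK}=Z_+-Z_-$ with $Z_\pm$ effective and without common component. We have $Q(Z'_{HK},Z'_{HK})=0$ and $Q(Z_+,Z_-)\geq0$, and $Q\leq0$ on $a^\perp$. So $Z_+$ and $Z_-$ are disjoint, and each connected component of either has square zero and hence has class proportional to $a$. By linear independence there is only one such component. Thus $Z'_{HK}$ is connected, and it is effective because its class is $a$.

A vertical prime divisor $D$ which meets $Z'_{HK}$ is one of its components, since $Q(D,Z'_{HK})=0$. So if $Z'_{HK}$ and $Z'_{KH}$ met, they would have the same support. But $D_H$ occurs only in the first.

\smallskip\emph{Step 2: if $F\subset H$ and $F\not\subset K$, every $D\in\cD_F$ is a component of $Z'_{HK}$.} This is clear if $F$ is not finite. Otherwise the class of $D$ is a combination of components of divisors $E_G$ with $G$ finite, and some component $E$ of $E_F$ has a coefficient $u\neq0$. The class of $D_H$ is $\lambda E_H+\rho$ with $\lambda\neq0$ and $\rho\in\bigoplus_{G\prec H}V_G$. Since $F\not\prec H$, we have $E\rho=0$. By \eqref{eq:local},
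\[
D\,D_H\,E=u\lambda\,E^2E_H\neq0.
\]
So the vertical divisor $D$ meets $D_H$, and Step 1 applies.

If $F$ and $G$ are incomparable, there are hyperplanes $H$ containing only $F$ and $K$ containing only $G$. Hence the members of $\cD_F$ are disjoint from those of $\cD_G$.

\smallskip\emph{Step 3: the $E_F'$ are effective.} First let $F$ be not finite, and write $E_F'=\lambda D_F+Z$ with $Z$ supported on the $\cD_G$ with $G\prec F$. These $G$ are incomparable with $F$. So $D_FZ=0$ by Step 2, and $E_FZ=0$ because the class of $Z$ lies in $\bigoplus_{G\prec F}V_G$. Thus $Z^2=0$. As $Q$ is negative definite on $\Ann(h_F)$, we get $Z=0$.

Consequently a divisor $D\in\cD_G$ occurs only in $E_G'$, with one exception. If $G$ is finite and strictly contains a marked point $p$, which is then unique, $D$ may also occur in $E_p'$. Choose $H\supset G$ and $K\not\supset G$, with $p\in K$ in the exceptional case. Then $D$ has the same coefficient in $E_G'$ as in $Z'_{HK}$. In the exceptional case, choose also $H_1\ni p$ with $H_1\not\supset G$, and $K_1\not\ni p$. Then $D$ has the same coefficient in $E_p'$ as in $Z'_{H_1K_1}$. By Step 1, all these coefficients are nonnegative.

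Finally, for incomparable $F,G$ and $H,K$ as at the end of Step 2, we now have $E_F'\leq Z'_{HK}$ and $E_G'\leq Z'_{KH}$. So these divisors are disjoint.
\end{proof}

For $t\in\Sigma_i\cup\{\infty\}$, let $Z_{i,t}$ be the fiber over $t$ of $x_i:\tX\to\CP^1$, and let $a_i$ be its class. Explicitly, $Z_{i,t}=Z_{H_{i,t}H_\infty}$ for finite $t$, and $Z_{i,\infty}=Z_{H_\infty H_{i,s}}$ for any $s\in\Sigma_i$. Let $Z'_{i,t}$ be the corresponding divisors on $Y$.

\begin{cor}\label{cor:fibrations}
For each $i$ there are a holomorphic map $x_i':Y\to\CP^1$, a number $\mu_i>0$ and an injection $t\mapsto t'$ of $\Sigma_i\cup\{\infty\}$ into $\CP^1$, with $\infty'=\infty$, such that $Z'_{i,t}=\mu_i\,x_i'^*(t')$.
\end{cor}

\begin{proof}
The big class $h$ is represented by an effective divisor on $Y$. So $Y$ is Moishezon, hence projective, and we may take $\omega$ rational. On the space with basis the components of $Z'_{i,t}$, the rational form $Q$ has a one-dimensional kernel, spanned by $Z'_{i,t}$. So $Z'_{i,t}$ is a multiple of an integral divisor. For fixed $i$ these divisors are connected and pairwise disjoint.

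Totaro's theorem \cite[Theorem 2.1]{Tot} states that three or more disjoint connected effective integral divisors with proportional classes on a projective manifold are multiples of fibers of one map onto a smooth curve $C$. We apply it to the $Z'_{i,t}$. The factor $\mu_i$ does not depend on $t$, since they all have the same class.

If $C$ had positive genus, there would be a nonzero class $\theta\in H^{1,0}(\tX)$ with $\theta a_i=0$. But a general fiber of $x_i$ is birational to a smooth hyperplane section of $X$. By the Lefschetz theorem, $\theta$ restricts nontrivially to it, so $\theta\bar\theta a_ih^{n-2}\neq0$. Hence $C\cong\CP^1$.
\end{proof}

\section{Reconstruction}

We now assume that $\varphi$ is a Massey isomorphism of degree $c$.

\begin{lem}\label{lem:values}
We have $\varepsilon=1$ and $\mu_i=1$ for all $i$. After an affine change of $x_i'$, either $t'=t$ for all $t\in\Sigma_i$, or $t'=\bar t$ for all $t\in\Sigma_i$.
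\end{lem}

\begin{proof}
Choose $j,k$ such that $i,j,k$ are distinct, and let $t_1,\dots,t_4\in\Sigma_i\cup\{\infty\}$ be distinct. Put $A_l=Z_{i,t_l}$. Put $B_l=Z_{j,s_l}$ for $l=1,2$ and $B_l=Z_{k,s_l}$ for $l=3,4$. Here $s_l=\infty$ if $t_l=\infty$, and otherwise $s_l$ is any element of $\Sigma_j$ or $\Sigma_k$, respectively. Let $e_l$ be the sum of those $E_F$ which occur in both $A_l$ and $B_l$.

Every flat occurring in $A_l-e_l$ is incomparable with every flat occurring in $B_l-e_l$. For finite $t_l$, each of them lies in only one of the two hyperplanes involved. For $t_l=\infty$ and, say, $l\leq 2$, each lies in only one of $\{z_0=z_i=0\}$ and $\{z_0=z_j=0\}$.

So Lemma \ref{lem:cross} applies on $\tX$. By Proposition \ref{prop:boundary} and Corollary \ref{cor:fibrations}, it also applies to the corresponding divisors on $Y$. The left side of its formula has degree four in the $e_l$, the right side has degree three in divisor classes, and $a_ia_ja_k\neq0$. Since $\varphi$ preserves the Massey product, we obtain
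\[
\log|\chi(t_1,t_2,t_3,t_4)|=\nu\log|\chi(t_1',t_2',t_3',t_4')|,\qquad\nu=\varepsilon\mu_i.
\]
Taking $t_4=\infty$, we find a constant $C>0$ with $|t-u|=C|t'-u'|^\nu$ for all distinct $t,u\in\Sigma_i$.

The set $\Sigma_i$ contains an equilateral triangle together with its center. The images of these points are an equilateral triangle and a point equidistant from its vertices, which is again its center. Comparing sides with radii gives $\sqrt3=\sqrt3^{\,\nu}$. Hence $\nu=1$, and $t\mapsto t'$ is the restriction of a similarity of the plane.
\end{proof}

Accordingly, write $t'=\sigma_i(t)$, where $\sigma_i$ is the identity or complex conjugation. For $p\in S$, put $q_p=(\sigma_ix_i(p))_i\in\C^N$. Consider
\[
\Phi=(x_1',\dots,x_N'):Y\longrightarrow(\CP^1)^N,\qquad X'=\Phi(Y).
\]

\begin{lem}\label{lem:image}
All $\sigma_i$ are equal. The variety $X'$ is the closure of $X\cap\C^N$ if they are the identity, and the conjugate of this closure otherwise.
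\end{lem}

\begin{proof}
On $Y$ we have $(\sum a_i)^n=c\delta\neq0$. So $\Phi$ is generically finite onto $X'$, say of degree $k$. The degree $d$ of $X'$ in the Segre embedding satisfies $kd=c\delta$.

Let $p\in S$ and $t_i=x_i(p)$. The scheme $\Phi^{-1}(q_p)$ is the intersection of the divisors $Z'_{i,t_i}$, all of which contain $E_p'$. We claim that the residual divisors $Z'_{i,t_i}-E_p'$ have no common point $y$. Otherwise, consider the flats $F\neq p$ with $F\not\subset H_\infty$ and $y\in E_F'$. They form a chain, and each $H_{i,t_i}$ contains one of them. So the smallest of them lies in all $H_{i,t_i}$ and equals $p$, which is absurd.

Thus $E'_p$ is an integral divisor and $\Phi^{-1}(q_p)=E_p'$ as schemes. The behavior of Segre classes under proper maps \cite[Proposition 4.2 and \S4.3]{Ful} gives
\[
k\cdot\mult_{q_p}X'=(-1)^{n-1}(E_p')^n=c.
\]
Hence $\mult_{q_p}X'=d/\delta$ for every marked point.

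Define a rational map $\Psi:X\times\overline X\dashrightarrow(\CP^1)^N$ as follows. Its $i$-th coordinate is the function $x_i$ on the first factor if $\sigma_i$ is the identity, and the function $\bar x_i$ on the second factor otherwise. Then $\Psi(p,\bar p)=q_p$.

Suppose that some point of the image of $\Psi$ lies outside $X'$. In the ambient space of the Segre embedding, a cone over $X'$ with general linear vertex is a hypersurface of degree $d$. It misses this point and has multiplicity at least $d/\delta$ at each $q_p$. Pull back its equation by $\Psi$ and multiply by suitable powers of $z_0$ and $\bar z_0$. The result is a nonzero section of $\cL^d$ which contradicts Lemma \ref{lem:points}.

So $X'$ contains the image of $\Psi$. If $N_+$ of the $\sigma_i$ are the identity and $N_-$ are not, this image has dimension $\min(N_+,n)+\min(N_-,n)$. This exceeds $n$ unless $N_+=0$ or $N_-=0$. Both claims follow.
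\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the $\sigma_i$ are complex conjugation, we replace $Y$ by $\overline Y$ and $x_i'$ by $\bar x_i'$. This changes neither the divisors nor their intersection numbers. By Lemma \ref{lem:image}, the $x_i'$ now define a dominant rational map $\tau:Y\dashrightarrow\tX$.

The function $\tau^*(x_i-t)$ has divisor $Z'_{i,t}-Z'_{i,\infty}$. Each $f_{HK}$ is, up to a constant, a quotient of two functions of the form $x_i-t$ or $1$. So $\tau^*f_{HK}$ has divisor $Z'_{HK}-Z'_{KH}$. Its zeros and poles are disjoint, so it is a morphism to $\CP^1$. Since the $f_{HK}$ embed $\tX$, the map $\tau$ is a morphism. Comparing the values of $h^n$ on the two manifolds shows that it has degree $c$.

The map $\tau^*$ is injective on cohomology by the projection formula, and the Betti numbers agree. So it is bijective. In particular a K\"ahler class on $Y$ is a pullback, and $\tau$ contracts no curve. Thus $\tau$ is finite.

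It remains to see that $\tau^*E_F=E_F'$. Fix a prime divisor $D\subset Y$. Its coefficients $w_F$ in the divisors $\tau^*E_F$ are nonnegative and supported on a chain of flats. The same holds for its coefficients in the $E_F'$. Such a weighted chain is determined by the function $H\mapsto\sum_{F\subset H}w_F$, through its superlevel sets. This function has minimum zero, and its differences are the orders of the $\tau^*f_{HK}$ along $D$. These data agree for the two chains.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
In Theorem \ref{thm:A} we have $c=1$, and a finite map of degree one between manifolds is an isomorphism. The first part of Theorem \ref{thm:B} follows because an equivalence of pluripotential homotopy types induces a Massey isomorphism. For the second part, apply Theorem \ref{thm:main} to this isomorphism and to its inverse. Both $c$ and $1/c$ are positive integers, so $c=1$.
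\end{proof}

Applying Theorem \ref{thm:A} to a model of a function field, we obtain

\begin{cor}
A function field of transcendence degree at least three over $\C$ is determined, up to complex conjugation, by the pluripotential homotopy types and fundamental classes of its smooth projective models.
\end{cor}

\begin{rem}\label{rem:sharp}
The dimension bound, the Massey products and the conjugation cannot be removed from Theorem \ref{thm:A}.
\begin{enumerate}
\item On a surface, all triple products of $(1,1)$-classes are trivial, by Poincar\'e duality. So any two K3 surfaces, blown up the same number of times, are related by a Massey isomorphism of degree one.
\item If $X$ is a linear subspace $\CP^n$, then $\tX$ is the wonderful model of a hyperplane arrangement, and all its cohomology has type $(p,p)$. As $\alpha_1$ varies slightly, the integral cohomology ring and its Hodge structure stay the same, while the products in Lemma \ref{lem:values} change. One manifold has only countably many products of integral classes. So, as in \cite{PSZ}, the family contains uncountably many isomorphism classes.
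\item In the same example, multiplication by $(-1)^p$ on $(p,p)$-forms intertwines the operators $\ddb$ of $\tX$ and of its conjugate. It induces a Massey isomorphism of degree one between them.
\end{enumerate}
\end{rem}

\begin{rem}
A finite holomorphic map of compact K\"ahler manifolds which is an isomorphism in cohomology, such as the projection of a quadric threefold onto $\CP^3$, is a pluripotential quasi-isomorphism. So Theorem \ref{thm:B} describes exactly which K\"ahler manifolds can share the type of $\tX$, up to conjugation. We do not know whether $\tX$ can always be chosen so that it has no such cover of degree greater than one. If it can, the fundamental class may be dropped from Theorem \ref{thm:A}.
\end{rem}

\end{document}
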